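\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\cG{{\mathcal G}}
\def\one{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{sthm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse powers of $E_{3,n}$]{Inverse powers of the cubic elementary symmetric polynomial and the Scott--Sokal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
{Abstract}
\end{center}

Scott and Sokal conjectured that, for $\beta>0$, the power $E_{r,n}^{-\beta}$ of an elementary symmetric polynomial is completely monotone exactly when $\beta\geq (n-r)/2$. We prove the asymptotic form of this conjecture in the first open degree, $r=3$. The admissible positive exponents form a half-line $[\beta_n,\infty)$, and $\beta_n=(n-3)/2+O(\log^2 n)$. The main ingredient is a reduction theorem for cubics which are symmetric in three variables: one variable can be removed at the cost of $1/2$ in the exponent. It comes from an integral formula over the tangent lines of a plane cubic curve. The exact value of $\beta_n$ remains open for $n\geq5$.

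As an application, we find the optimal leading term $n/2$ for the whole class of symmetric cubics which are hyperbolic in the direction $(1,\dots,1)$.

\section{Introduction}

Let $C\subset\R^n$ be an open convex cone. A smooth function $f$ on $C$ is \emph{completely monotone} if
\[
(-1)^jD_{v_1}\cdots D_{v_j}f\geq0\qquad\text{for all } j\geq0\text{ and } v_1,\dots,v_j\in C.
\]
By the Bernstein--Hausdorff--Widder--Choquet theorem \cite[Theorem 2.2]{SS}, this holds if and only if
\begin{equation}\label{laplace}
f(x)=\int e^{-\langle x,y\rangle}\,d\mu(y),\qquad x\in C,
\end{equation}
for a positive measure $\mu$ on the dual cone. For $2\leq r\leq n$, write
\[
E_{r,n}(x)=\sum_{i_1<\cdots<i_r}x_{i_1}\cdots x_{i_r}.
\]
Scott and Sokal \cite[Conjecture 1.11]{SS} conjectured that, for $\beta>0$,
\begin{equation}\label{conj}
E_{r,n}^{-\beta}\text{ is completely monotone on }(0,\infty)^n\iff\beta\geq\frac{n-r}{2}.
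\end{equation}

The question goes back to Szeg\H{o}'s solution \cite{Sz} of a problem of Friedrichs and Lewy on the Taylor coefficients of $1/E_{2,3}$. Since $E_{r,n}$ is a hyperbolic polynomial, it is also the question of when G\aa rding's Riesz kernel \cite{G51} is a positive measure. Scott and Sokal proved \eqref{conj} for $r=2$ and $r=n-1$, and the case $r=n$ is trivial. In these cases $E_{r,n}$ is a quadratic form or a real symmetric determinant.

Kozhasov, Micha{\l}ek and Sturmfels \cite[Theorems 6.4 and 6.6]{KMS} showed that the condition $\beta\geq(n-r)/2$ is necessary, and that all sufficiently large exponents are admissible. Recently Wei \cite{Wei} proved that $\beta\geq4096n^2$ is sufficient for every hyperbolic polynomial in $n$ variables, which confirmed a conjecture in \cite{MSUZ}. The first open case of \eqref{conj} is $E_{3,5}$.

In this paper we treat $r=3$ and all $n$. We show that the conjectured threshold is correct up to a term of lower order.

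\begin{thm}\label{main}
Let $n\geq4$ and $L=\lfloor\log_2(n-1)\rfloor$. There is a number $\beta_n$ such that, for $\beta>0$, the function $E_{3,n}^{-\beta}$ is completely monotone on $(0,\infty)^n$ if and only if $\beta\geq\beta_n$. It satisfies
\begin{equation}\label{bounds}
\frac{n-3}{2}\leq\beta_n\leq\frac{n-1-s(n-1)}{2}+\frac{L(L+1)}{4},
\end{equation}
where $s(n-1)\geq1$ is the sum of the binary digits of $n-1$. In particular,
\[
\beta_n=\frac{n-3}{2}+O(\log^2n).
\]
\end{thm}

For example, $498.5\leq\beta_{1000}\leq518$. In the first open cases the same method leaves an interval of length $1/2$.

\begin{thm}\label{small}
If $5\leq n\leq10$, $n=12$ or $n=16$, then
\[
\frac{n-3}{2}\leq\beta_n\leq\frac{n-2}{2}.
\]
\end{thm}

The lower bounds above are the known ones. The upper bounds, and the fact that the admissible set has no gaps, are new to our knowledge. These results fall short of the full conjecture: we do not prove $\beta_n=(n-3)/2$ for any $n\geq5$, and we do not treat $r\geq4$.

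To reach the coefficient $1/2$ of $n$, almost every variable has to be removed at the same cost as for a quadratic form. For a quadratic form one can use rotational symmetry. The cubic $E_{3,n}$ has no such symmetry, but we show that invariance under the permutations of three variables is enough (Theorem \ref{reduction}). Circles are replaced by the ovals of the curves $h^2=(y_1-t)(y_2-t)(y_3-t)$. After repeated use of this reduction only about $\log_2n$ variables remain. For these we use a sum of squares and a Gaussian integral, in the manner of \cite{SS,KMS}. The error term in \eqref{bounds} comes from this last step.

The Appendix combines the reduction with Wei's theorem to obtain the bound $n/2+O(\log^2n)$ for all symmetric cubics which are hyperbolic in the direction $\one=(1,\dots,1)$.

\section{Reduction}

In this section we remove one variable. Let $C\subset\R^k$ be an open convex cone, $k\geq3$, and let $P$ be a homogeneous cubic which is positive on $C$. Suppose that $C$ and $P$ are invariant under the permutations of $x_1,x_2,x_3$. Decompose
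\[
x=z+(\xi_1,\xi_2,\xi_3,0,\dots,0),\qquad z_1=z_2=z_3,\qquad\xi_1+\xi_2+\xi_3=0.
\]
The symmetric polynomials in $\xi$ are generated by $|\xi|^2$ and $\xi_1\xi_2\xi_3$. Hence
\begin{equation}\label{normal}
P(x)=P(z)-\frac12A(z)|\xi|^2+\gamma\,\xi_1\xi_2\xi_3
\end{equation}
for a linear form $A$ and a constant $\gamma$. Denote by $\widehat P$ the restriction of $P$ to $\widehat C=C\cap\{x_2=x_3\}$.

\begin{sthm}\label{reduction}
Assume that $\gamma\neq0$, and that $A(z^0)>0$ at some $z^0\in C$ with $z^0_1=z^0_2=z^0_3$. Let $\beta\geq1/2$. If $\widehat P^{-\beta}$ is completely monotone on $\widehat C$, then $P^{-\beta-1/2}$ is completely monotone on $C$.
\end{sthm}

We first construct a positive kernel which does this for the monomial $v_1v_2v_3$. The kernel does not depend on $\beta$. Because of that, it will also work after an arbitrary constant is added to the monomial, and this is enough for the general case.

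We call a function a \emph{positive transform} on an open set if it has the form \eqref{laplace} there, for some positive measure $\mu$ with arbitrary support. The following standard fact allows us to work locally.

\begin{prop}\label{local}
Let $P$ be a nonconstant homogeneous polynomial, positive on an open convex cone $C$, and let $\beta>0$. If $P^{-\beta}$ is a positive transform on a nonempty open subset of $C$, then it is completely monotone on $C$.
\end{prop}

\begin{proof}
Take $x^0$ in the open subset and $x\in C$. Along the line $x^0+t(x-x^0)$, the integral \eqref{laplace} is the Laplace transform of a positive measure on $\R$. A finite endpoint of its interval of convergence is a singular point, by the Pringsheim--Landau theorem \cite[Chapter II, \S5]{Widder}. Since $P^{-\beta}$ is analytic near the segment $0\leq t\leq1$, the integral converges at $x$ and equals $P(x)^{-\beta}$.

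For $v\in C$ we have $P(x^0+tv)^{-\beta}\to0$ as $t\to\infty$. So $\mu$ gives no mass to $\{y:\langle v,y\rangle<0\}$, and it is supported in the dual cone.
\end{proof}

Let $y\in\R^3$ have distinct entries, with increasing rearrangement $y_{(1)}<y_{(2)}<y_{(3)}$, and set
\[
\chi(t)=(y_1-t)(y_2-t)(y_3-t).
\]
Then $\chi>0$ on $J=(y_{(2)},y_{(3)})$, and we put $h=\sqrt\chi$ there. For $Y\in J$, write the tangent line to the graph of $h$ at $Y$ as
\[
\lambda(t)=h(Y)+c\,(Y-t),\qquad c=-h'(Y).
\]
The cubic $\chi-\lambda^2$ has a double root at $Y$. We define $X$ to be its third root, so that
\begin{equation}\label{tangent}
\chi(t)-\lambda(t)^2=(Y-t)^2(X-t).
\end{equation}

\begin{lemma}\label{oval}
We have
\begin{equation}\label{order}
X\leq y_{(1)}<Y,\qquad y_1+y_2+y_3=X+2Y+c^2.
\end{equation}
The map $Y\mapsto c$ is an increasing diffeomorphism from $J$ onto $\R$. The number $u=\lambda(0)$ satisfies
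\begin{equation}\label{intercept}
\frac{du}{dc}=Y,\qquad Y^2X=y_1y_2y_3-u^2.
\end{equation}
\end{lemma}

\begin{proof}
At $t=y_{(1)}$ the left side of \eqref{tangent} is nonpositive, so $X\leq y_{(1)}$. The coefficients of $t^2$ give the identity in \eqref{order}.

Differentiating \eqref{tangent} twice at $t=Y$ gives $h(Y)h''(Y)=X-Y<0$. Thus $dc/dY>0$. The endpoints of $J$ are simple roots of $\chi$, so $c$ runs over all of $\R$.

Finally $u=h(Y)+cY$, so $du/dY=Y\,dc/dY$. The second identity in \eqref{intercept} is \eqref{tangent} at $t=0$.
\end{proof}

From now on $X$, $Y$ and $D=Y-X>0$ are regarded as functions of $(y,c)$. They are defined almost everywhere on $\R^3\times\R$.

For $\beta>0$, let
\[
\rho_\beta(X,Y)=\frac{2\sqrt\pi}{\Gamma(\beta)^2\,\Gamma(\beta+\frac12)}\,Y\,(Y^2X)^{\beta-1}\quad\text{if }X,Y>0,
\]
and let $\rho_\beta=0$ otherwise. By the gamma integral and the duplication formula,
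\begin{equation}\label{model}
\iint e^{-\tau X-2\sigma Y}\rho_\beta(X,Y)\,dX\,dY=(\sigma^2\tau)^{-\beta},\qquad\sigma,\tau>0.
\end{equation}

\begin{lemma}\label{monomial}
Put $M_\beta=2\pi\,\Gamma(\beta+\frac12)/\Gamma(\beta)$. For $v\in(0,\infty)^3$,
\[
\int_{\R^3}\int_\R e^{-\langle v,y\rangle}\rho_\beta(X,Y)\,dc\,dy=M_\beta\,(v_1v_2v_3)^{-\beta-1/2}.
\]
\end{lemma}

\begin{proof}
If $y_{(1)}\leq0$, then $X\leq0$ and the inner integral vanishes. If $y_{(1)}>0$, then $du/dc=Y>y_{(1)}$, so $c\mapsto u$ is a diffeomorphism of $\R$. By \eqref{intercept},
\begin{align*}
\int_\R\rho_\beta(X,Y)\,dc
&=\frac{2\sqrt\pi}{\Gamma(\beta)^2\,\Gamma(\beta+\frac12)}\int_{u^2<y_1y_2y_3}(y_1y_2y_3-u^2)^{\beta-1}\,du\\
&=\frac{2\pi}{\Gamma(\beta)\,\Gamma(\beta+\frac12)^2}\,(y_1y_2y_3)^{\beta-1/2}.
\end{align*}
Integrating in $y$ over $(0,\infty)^3$ proves the lemma.
\end{proof}

Next we separate the variables $X$ and $D$ in the measure $dy\,dc$. Set $\eta=(y-X\one)/D$. By \eqref{order}, $\eta$ lies in
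\[
T=\{\eta\in[0,\infty)^3:\eta_1+\eta_2+\eta_3\geq2\}.
\]

\begin{lemma}\label{kappa}
There is a locally finite positive measure $\kappa$ on $T$ such that the image of $dy\,dc$ under $(X,D,\eta)$ is $D^{3/2}\,dX\,dD\,d\kappa(\eta)$.
\end{lemma}

\begin{proof}
The translation $(y,c)\mapsto(y+b\one,c)$ adds $b$ to $X$ and fixes $D$ and $\eta$. For $b>0$, the dilation $(y,c)\mapsto(by,\sqrt b\,c)$ multiplies $X$ and $D$ by $b$, fixes $\eta$, and multiplies $dy\,dc$ by $b^{7/2}$.

For a bounded Borel set $E\subset T$, restrict $dy\,dc$ to $\{\eta\in E\}$, and let $m_E$ be its image under $(X,D)$. This measure is finite on bounded sets, because bounds on $X,D,\eta$ give a bound on $y$, and then on $c$ by \eqref{order}. It is invariant under translations in $X$ and homogeneous of degree $7/2$. Therefore
\[
m_E\big(I\times(0,d)\big)=|I|\,d^{5/2}\,m_E\big((0,1)^2\big)
\]
for every bounded interval $I$ and every $d>0$. We take $\kappa(E)=\frac52m_E((0,1)^2)$.
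\end{proof}

The kernel we need is
\begin{equation}\label{K}
K(v,D)=D^{3/2}\int_Te^{-D\langle v,\eta\rangle}\,d\kappa(\eta),\qquad v\in(0,\infty)^3,\ D>0.
\end{equation}
With $3a=v_1+v_2+v_3$, Lemmas \ref{monomial} and \ref{kappa} give
\begin{equation}\label{Kmodel}
\int_0^\infty K(v,D)\int_\R e^{-3aX}\rho_\beta(X,X+D)\,dX\,dD=M_\beta\,(v_1v_2v_3)^{-\beta-1/2}.
\end{equation}
For $\beta=1/2$ the inner integral is a positive constant, independent of $D>0$. Hence $K(v,\cdot)$ is integrable for every $v\in(0,\infty)^3$.

If $0<\sigma_0<\min_iv_i$, the definition of $T$ gives $e^{2\sigma_0D}K(v,D)\leq K(v-\sigma_0\one,D)$. Consequently
\begin{equation}\label{Kbound}
\int_0^\infty e^{2\sigma_0D}K(v,D)\,dD<\infty.
\end{equation}

We can now add a constant to the monomial. Fix $a>0$, and put $g(\sigma)=\sigma^2(3a-2\sigma)$. For $a/2<\sigma_0<a$ and $\theta\in\R$,
\begin{equation}\label{realpart}
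\operatorname{Re}g(\sigma_0+i\theta)=g(\sigma_0)+3(2\sigma_0-a)\theta^2\geq g(\sigma_0)>0.
\end{equation}
For $\beta\geq1/2$ and $F$ in the half-plane $\mathbb H=\{\operatorname{Re}F>-g(\sigma_0)\}$, define, with the principal branch,
\begin{equation}\label{f}
f_{\beta,F}(D)=\frac1\pi\int_\R e^{2(\sigma_0+i\theta)D}\big(g(\sigma_0+i\theta)+F\big)^{-\beta}\,d\theta.
\end{equation}
By \eqref{realpart}, and since $g$ is a cubic, $|g(\sigma_0+i\theta)+F|$ is bounded below by a positive multiple of $(1+|\theta|)^3$, locally uniformly in $F$. So the integral converges absolutely and is holomorphic in $F$. Moreover $e^{-2\sigma_0D}f_{\beta,F}(D)$ is bounded in $D$, locally uniformly in $F$.

\begin{prop}\label{identity}
Suppose that $v_1+v_2+v_3=3a$ and $a/2<\sigma_0<\min_iv_i$. Then, for all $\beta\geq1/2$ and $F\in\mathbb H$,
\begin{equation}\label{key}
\int_0^\infty K(v,D)f_{\beta,F}(D)\,dD=M_\beta\,(v_1v_2v_3+F)^{-\beta-1/2}.
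\end{equation}
\end{prop}

\begin{proof}
The left side is holomorphic on $\mathbb H$ by \eqref{Kbound}. On the triangle $\{v_i\geq\sigma_0,\ \sum v_i=3a\}$, the log-concave function $v_1v_2v_3$ is smallest at the vertices, where it equals $g(\sigma_0)$. So the right side is holomorphic on $\mathbb H$ too. It suffices to compare the derivatives at $F=0\in\mathbb H$.

Take $\tau=3a-2\sigma$ in \eqref{model}. This shows that the function
\[
\varphi(D)=\int_\R e^{-3aX}\rho_\beta(X,X+D)\,dX
\]
satisfies $\int_\R e^{-2\sigma D}\varphi(D)\,dD=g(\sigma)^{-\beta}$ for $0<\sigma<3a/2$. By analytic continuation and Fourier inversion on the line $\operatorname{Re}\sigma=\sigma_0$, we have $\varphi=f_{\beta,0}$ almost everywhere. Thus \eqref{Kmodel} proves \eqref{key} at $F=0$, for every $\beta\geq1/2$.

Write $(\beta)_j=\Gamma(\beta+j)/\Gamma(\beta)$. Then
\[
\partial_F^jf_{\beta,F}=(-1)^j(\beta)_j\,f_{\beta+j,F},\qquad(\beta)_j\,M_{\beta+j}=(\beta+\tfrac12)_j\,M_\beta.
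\]
Hence the $j$-th derivative of the left side of \eqref{key} at $F=0$ is
\[
(-1)^j(\beta+\tfrac12)_j\,M_\beta\,(v_1v_2v_3)^{-\beta-j-1/2}.
\]
This is also the $j$-th derivative of the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Divide $P$ by $|\gamma|$, and use $-\xi$ as coordinates if $\gamma<0$. We may then assume $\gamma=1$. Since $\prod_i(a+\xi_i)=a^3-\frac12a|\xi|^2+\xi_1\xi_2\xi_3$, formula \eqref{normal} becomes
\[
P=(a+\xi_1)(a+\xi_2)(a+\xi_3)+F,\qquad a=A(z),\quad F=P(z)-a^3.
\]
On the hyperplane $x_2=x_3$ we use the coordinates $(t,z)$, where $\xi=(-2t,t,t)$. There $\widehat P=g(a+t)+F$. By assumption, there is a positive measure $\widehat\mu$ such that
\begin{equation}\label{hat}
\big(g(a+t)+F\big)^{-\beta}=\int e^{-2tD-\langle z,\zeta\rangle}\,d\widehat\mu(D,\zeta)\qquad\text{on }\widehat C.
\end{equation}

Choose $\varepsilon>0$ and a neighborhood $U$ of $z^0$ such that $a>2\varepsilon$ and $(-\varepsilon,z)\in\widehat C$ for all $z\in U$. Fix $z\in U$, and put $\sigma_0=a-\varepsilon$. Then $a/2<\sigma_0<a$, and $F\in\mathbb H$ because $\widehat P(-\varepsilon,z)>0$.

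By \eqref{realpart}, the identity \eqref{hat} continues analytically to $t\in-\varepsilon+i\R$. Fourier inversion on this line shows that the image of $e^{-\langle z,\zeta\rangle}\,d\widehat\mu$ under $(D,\zeta)\mapsto D$ is
\[
e^{-2aD}f_{\beta,F}(D)\,dD.
\]
Now let $\max_i|\xi_i|<\varepsilon$, and apply Proposition \ref{identity} with $v=a\one+\xi$. Using \eqref{K}, we get
\begin{align*}
M_\beta\,P^{-\beta-1/2}
&=\int_{\{D>0\}}e^{2aD}K(a\one+\xi,D)\,e^{-\langle z,\zeta\rangle}\,d\widehat\mu\\
&=\int_{\{D>0\}}\int_Te^{-D\langle\xi,\eta\rangle-D(\eta_1+\eta_2+\eta_3-2)A(z)-\langle z,\zeta\rangle}\,D^{3/2}\,d\kappa(\eta)\,d\widehat\mu.
\end{align*}
The exponent is linear in $(\xi,z)$, and the measure $D^{3/2}\,d\kappa\,d\widehat\mu$ is positive and independent of $(\xi,z)$. So $P^{-\beta-1/2}$ is a positive transform near $z^0$. The theorem follows from Proposition \ref{local}.
\end{proof}

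\section{The threshold}

In this section we prove Theorems \ref{main} and \ref{small}. Complete monotonicity always refers to the positive orthant.

\subsection{Existence of the threshold}

\begin{prop}\label{halfline}
Let $n\geq4$. The set of $\beta>0$ for which $E_{3,n}^{-\beta}$ is completely monotone is either empty or of the form $[\beta_n,\infty)$, with $\beta_n\geq(n-3)/2$.
\end{prop}

\begin{proof}
Write $P=E_{3,n}$, and suppose that $P^{-\beta}$ is completely monotone. We recall the proof of the known lower bound. As $x_n\to\infty$, the functions $x_n^\beta P^{-\beta}$ of $x_1,\dots,x_{n-1}$ converge to $E_{2,n-1}^{-\beta}$ with all derivatives. The case $r=2$ of \eqref{conj}, proved in \cite{SS}, gives $\beta\geq(n-3)/2$. The set of admissible exponents is clearly closed. It remains to show that $\beta+\delta$ is admissible for every $\delta>0$.

Write $x=z+(\xi,-\xi,0,\dots,0)$ with $z_1=z_2$, and put $a=x_3+\cdots+x_n$. Then $P(x)=P(z)-a\xi^2$, and
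\[
\int e^{-\xi\eta-\langle z,\zeta\rangle}\,d\mu(\eta,\zeta)=P(x)^{-\beta}=\frac{a^{-\beta}}{\Gamma(\beta)}\int_0^\infty t^{\beta-1}e^{-tP(z)/a}e^{t\xi^2}\,dt,
\]
where $\mu$ is the representing measure. Let $N_t$ be the centered Gaussian law of variance $2t$, whose Laplace transform is $e^{t\xi^2}$. By uniqueness of Laplace transforms, for fixed $z$ the $\eta$-marginal of $e^{-\langle z,\zeta\rangle}\,d\mu$ is
\[
\frac{a^{-\beta}}{\Gamma(\beta)}\int_0^\infty t^{\beta-1}e^{-tP(z)/a}N_t\,dt.
\]

Under $N_t$, the variable $\eta^2/4t$ has the gamma law of shape $1/2$. Weighting by $|\eta|^{2\delta}$ changes the shape to $1/2+\delta$. Multiplying by an independent $\mathrm{Beta}(1/2,\delta)$ variable changes it back to $1/2$. Therefore
\[
\int_\R\int_{-1}^1e^{-\xi u\eta}\,|\eta|^{2\delta}(1-u^2)^{\delta-1}\,du\,dN_t(\eta)=c_\delta\,t^\delta e^{t\xi^2},\qquad c_\delta>0.
\]
Integrating in $t$, we obtain
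\[
\int\!\!\int_{-1}^1e^{-\xi u\eta-\langle z,\zeta\rangle}|\eta|^{2\delta}(1-u^2)^{\delta-1}\,du\,d\mu=c_\delta\frac{\Gamma(\beta+\delta)}{\Gamma(\beta)}\,a^\delta P(x)^{-\beta-\delta}.
\]
So $a^\delta P^{-\beta-\delta}$ is a positive transform. The same is true of $a^{-\delta}$, and hence of the product $P^{-\beta-\delta}$. Proposition \ref{local} completes the proof.
\end{proof}

\subsection{Repeated variables}

For a list $m=(m_1,\dots,m_k)$ of positive integers with sum $n\geq3$, let $P_m(x_1,\dots,x_k)$ be $E_{3,n}$ evaluated at the vector in which $x_i$ occurs $m_i$ times. We call $m_i$ the \emph{weight} of $x_i$. With $p_j=\sum_im_ix_i^j$, Newton's identity reads
\begin{equation}\label{newton}
P_m=\frac16p_1^3-\frac12p_1p_2+\frac13p_3.
\end{equation}
Denote by $\cG(m)$ the set of $\beta\geq1/2$ for which $P_m^{-\beta}$ is completely monotone. It does not depend on the order of the weights.

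\begin{prop}\label{rules}
For every positive integer $w$ we have
\begin{enumerate}
\item $\cG(w,2w,m')+\frac12\subset\cG(w,w,w,m')$ for every list $m'$;
\item $\cG(m,w)\subset\cG(m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $x_1,x_2,x_3$ have weight $w$, and decompose $x$ as in Section 2. Then
\begin{gather*}
p_1(x)=p_1(z),\qquad p_2(x)=p_2(z)+w|\xi|^2,\\
p_3(x)=p_3(z)+3wz_1|\xi|^2+3w\,\xi_1\xi_2\xi_3.
\end{gather*}
By \eqref{newton}, formula \eqref{normal} holds with $\gamma=w$ and $A=w(p_1-2z_1)$. The form $A$ is positive on the orthant, since $p_1\geq3z_1$. The restriction to $x_2=x_3$ is $P_{(w,2w,m')}$. So (1) follows from Theorem \ref{reduction}.

For (2), let the last variable tend to zero. The function and its derivatives in the other variables converge, because $P_m>0$.
\end{proof}

We refer to the replacement of $(w,w,w)$ by $(w,2w)$ as a \emph{merge}.

\subsection{The remaining variables}

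The estimate below is wasteful, but it depends only on the number of variables and not on their weights. It combines the classical Bessel representation for a polynomial which is affine in each of two variables with a Gaussian integral; compare \cite{SS} and \cite[Section 6]{KMS}. The fact that $e_2^2-e_1e_3$ is a sum of squares is known, see \cite{GW}.

\begin{prop}\label{base}
Let $m'$ be a list of $k\geq1$ weights. Then $\cG(1,1,m')$ contains every $\beta\geq k(k+1)/4$. If $k=3$, it contains every $\beta\geq3/2$.
\end{prop}

\begin{proof}
Denote the variables by $x_1,x_2$ and $z\in(0,\infty)^k$. Let $\tilde z$ be the vector in which $z_i$ occurs $m'_i$ times, and let $e_j$ be the $j$-th elementary symmetric function of $\tilde z$. With $\Delta=e_2^2-e_1e_3$, the polynomial $P=P_{(1,1,m')}$ is
\[
P=e_1x_1x_2+e_2(x_1+x_2)+e_3=e_1\left[\Big(x_1+\frac{e_2}{e_1}\Big)\Big(x_2+\frac{e_2}{e_1}\Big)-\frac{\Delta}{e_1^2}\right].
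\]
Comparing the coefficients of the monomials of types $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$, one checks that
\[
\Delta=\frac13e_2^2+\frac16\sum_i\tilde z_i^2(e_1-\tilde z_i)^2+\frac13\sum_{i<j}\tilde z_i^2\tilde z_j^2.
\]
The quadratic forms in $z$ make up a space of dimension $k(k+1)/2$. After diagonalizing a Gram matrix, we can therefore write $\Delta=|V|^2$, where $V(z)$ is a vector of $N=k(k+1)/2$ quadratic forms. For $k=3$ we take $N=3$ instead, by Hilbert's theorem \cite{H} that a nonnegative ternary quartic is a sum of three squares. In both cases $N\geq k-1$. Let $\beta\geq N/2$.

Expand $P^{-\beta}$ in powers of $\Delta/e_1^2$ and use the gamma integral. All terms are nonnegative, and we obtain
\begin{equation}\label{bessel}
\begin{split}
P^{-\beta}=\frac{e_1^{-\beta}}{\Gamma(\beta)^2}\int_0^\infty\!\!\int_0^\infty&e^{-x_1y_1-x_2y_2-(y_1+y_2)e_2/e_1}\\
&\times(y_1y_2)^{\beta-1}B\Big(\frac{y_1y_2|V|^2}{e_1^2}\Big)\,dy_1\,dy_2,
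\end{split}
\end{equation}
where $B(t)=\sum_{j\geq0}t^j/(j!\,(\beta)_j)$. Poisson's integral for the Bessel function gives
\[
B(|W|^2)=\int e^{2\langle\omega,W\rangle}\,d\nu(\omega),\qquad W\in\R^N.
\]
Here $\nu$ is the uniform probability measure on the unit sphere if $\beta=N/2$. If $\beta>N/2$, it is the probability measure on the unit ball with density proportional to $(1-|\omega|^2)^{\beta-N/2-1}$.

Thus \eqref{bessel} is an integral, against a positive measure in $(y_1,y_2,\omega)$, of the functions
\[
e^{-x_1y_1-x_2y_2}\,e_1^{-\beta}e^{-Q/e_1},\qquad Q=(y_1+y_2)e_2-2\sqrt{y_1y_2}\,\langle\omega,V\rangle.
\]
On the hyperplane $Z=\{e_1=0\}\subset\R^k$ we have $e_2=-\frac12|\tilde z|^2\leq0$ and $|V|=|e_2|$. Hence
\[
Q\leq-(\sqrt{y_1}-\sqrt{y_2})^2|e_2|\leq0\qquad\text{on }Z.
\]
Fix a linear projection $z\mapsto z'$ onto $Z$. Then $Q(z)=e_1\ell(z)-|Rz'|^2$, where $\ell$ is a linear form and $R$ is a positive semidefinite operator on $Z$. Both depend continuously on $(y_1,y_2,\omega)$. Consequently
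\[
e_1^{-\beta}e^{-Q/e_1}=\pi^{-\frac{k-1}{2}}\,e_1^{-(\beta-\frac{k-1}{2})}\int_Ze^{-\ell(z)-e_1|u|^2+2\langle u,Rz'\rangle}\,du.
\]
The exponent is linear in $z$. The remaining power of the linear form $e_1$ is a positive transform, because $\beta\geq(k-1)/2$. By Tonelli's theorem $P^{-\beta}$ is a positive transform, and Proposition \ref{local} applies.
\end{proof}

\subsection{The upper bounds}

It remains to count the merges.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{halfline}, we only need to show that the right side of \eqref{bounds} is an admissible exponent. Put $n_j=\lfloor(n-1)/2^j\rfloor$, so that $n_L=1$. We start from the list of $n$ weights equal to $1$.

Since $n\leq2n_1+2$, we can append a weight $1$ if necessary, so that there are exactly $2n_1+2$ of them. After $n_1$ merges there are two weights $1$ and $n_1$ weights $2$.

Suppose that there are $n_j$ weights $2^j$, where $1\leq j<L$. Since $n_j\leq2n_{j+1}+1$, we can append a weight $2^j$ if necessary, so that there are exactly $2n_{j+1}+1$ of them. After $n_{j+1}$ merges one weight $2^j$ is left, and there are $n_{j+1}$ weights $2^{j+1}$.

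The process ends with the list $(1,1,2,4,\dots,2^L)$. By Legendre's formula, the number of merges is
\[
n_1+\cdots+n_L=n-1-s(n-1).
\]
Proposition \ref{base} shows that $L(L+1)/4\in\cG(1,1,2,\dots,2^L)$. We now retrace the steps using Proposition \ref{rules}. Undoing a merge adds $1/2$ to the exponent, and removing an appended weight leaves it unchanged. This gives the right side of \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For these values of $n$, a sequence of $n-5$ merges leads from $n$ weights $1$ to the list $(1,1,m')$, with $m'$ as follows.
\[
\begin{array}{c|cccc}
n&5&6&7&8\\ \hline
m'&(1,1,1)&(1,1,2)&(1,2,2)&(2,2,2)
\end{array}
\]
\[
\begin{array}{c|cccc}
n&9&10&12&16\\ \hline
m'&(1,2,4)&(2,2,4)&(2,4,4)&(2,4,8)
\end{array}
\]
In each case $3/2\in\cG(1,1,m')$ by Proposition \ref{base}. Proposition \ref{rules} gives $\beta_n\leq(n-5)/2+3/2=(n-2)/2$.
\end{proof}

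\section{Appendix}

Here we extend the upper bound to other symmetric cubics. Recall that a homogeneous polynomial $P$ is \emph{hyperbolic} in the direction $e$ if $P(e)>0$ and $t\mapsto P(x+te)$ has only real roots for every real $x$. The component of $\{P>0\}$ containing $e$ is a convex cone \cite{G59}, called the hyperbolicity cone. We use the following result in place of Proposition \ref{base}.

\begin{sthm}[Wei {\cite[Theorem 1.1 and the paragraph after it]{Wei}}]\label{wei}
If $P$ is hyperbolic on $\R^k$, then $P^{-\beta}$ is completely monotone on its hyperbolicity cone for every $\beta\geq4096k^2$.
\end{sthm}

\begin{sthm}\label{symmetric}
Let $n\geq3$, and let $P$ be a homogeneous symmetric cubic on $\R^n$ which is hyperbolic in the direction $\one$. Then $P^{-\beta}$ is completely monotone on its hyperbolicity cone for every
\[
\beta\geq\frac n2+2^{14}(1+\log_2n)^2.
\]
\end{sthm}

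\begin{proof}
Write $P=\alpha_1p_1^3+\alpha_2p_1p_2+\alpha_3p_3$ in terms of power sums. If $\alpha_3=0$, then $P=p_1Q$, where $Q$ is either a multiple of $p_1^2$ or a Lorentzian quadratic form. In the second case $Q^{-\beta}$ is completely monotone on the forward cone for $\beta\geq(n-2)/2$, by \cite[Theorem 1.9]{SS}. So we may assume $\alpha_3\neq0$.

Starting from $n$ weights $1$, merge until no weight occurs three times. All weights are powers of $2$, so the final number of variables is $k\leq2(1+\log_2n)$. Each polynomial in this process is the restriction of $P$ to a subspace containing $\one$. It is therefore hyperbolic in the direction $\one$, and its cone is the intersection of the cone of $P$ with that subspace.

We check the hypotheses of Theorem \ref{reduction} at a merge of three weights $w$. The polynomial and its cone are invariant under the permutations of these three variables, and $\gamma=3w\alpha_3\neq0$. Choose $\xi$ with $\xi_1\xi_2\xi_3\neq0$. By hyperbolicity,
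\[
P(\one)-\frac12A(\one)|\xi|^2t^2+\gamma\,\xi_1\xi_2\xi_3\,t^3=P(\one)\prod_{j=1}^3(1+\lambda_jt)
\]
with real nonzero $\lambda_j$. Hence $A(\one)|\xi|^2=P(\one)\sum_j\lambda_j^2>0$.

Theorem \ref{wei}, followed by $n-k$ applications of Theorem \ref{reduction}, shows that every $\beta\geq4096k^2+(n-k)/2$ is admissible.
\end{proof}

The polynomial $E_{3,n}$ belongs to this class, and its hyperbolicity cone contains the positive orthant. By the lower bound in \eqref{bounds}, the coefficient $1/2$ of $n$ in Theorem \ref{symmetric} cannot be decreased.

\end{document}
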